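\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathcal E}
\newcommand{\Egs}{\mathcal E_{GS}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\rd}{\partial}
\newcommand{\tA}{\tilde A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\pfstep}[1]{\vskip.5em \noindent {\bf #1.}}

\begin{document}

\title{Coercivity and the Threshold Theorem for the Yang--Mills heat flow}
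\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru proved that the Yang--Mills heat flow of an $\dot H^1$ connection on $\R^4$ with less than twice the ground state energy is global, obeys a space-time curvature bound depending only on the energy, and converges in $\dot H^1$ to a flat connection. We give a short proof of this Threshold Theorem, for every compact structure group and with an explicit bound.

The main step is a fixed-time inequality: below the threshold, the gradient of the energy controls the full covariant derivative of the curvature in $L^2$. It replaces both the bubbling analysis and the gap theorem for harmonic connections. Convergence in $\dot H^1$ then follows from Carlson's inequality, with no frequency decomposition and no linearized flow. The same estimates also give the Dichotomy Theorem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
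\tableofcontents

\section{Introduction}

This paper has two aims:
\begin{itemize}
\item {\it To prove the Threshold Theorem of Oh and Tataru \cite{OT} by a direct estimate.} The a-priori bound in that theorem (Theorem~\ref{t:thr}) is obtained by integrating in time a coercivity inequality for a single connection (Theorem~\ref{t:coer}).
\item {\it To shorten the passage from curvature bounds to the $\dot H^1$ theory.} One elementary argument constructs the flow for $\dot H^1$ data and proves its convergence (Theorems~\ref{t:loc} and~\ref{t:str}). The Dichotomy Theorem (Theorem~\ref{t:dich}) follows with little extra work.
\end{itemize}
No result of \cite{OT} is used in the proofs. Beyond textbook analysis and standard curvature identities, we quote only the sharp Sobolev inequality \eqref{e:sob} and the formula \eqref{e:bpst} for the standard instanton.

The rest of this section fixes the setting. Section~\ref{s:results} contains the statements and a comparison with earlier work.

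\subsection{The structure group}
Throughout, $\G$ is a compact Lie group, realized as a group of orthogonal matrices. Its Lie algebra $\g$ carries an arbitrary $Ad$-invariant inner product, so that $\brk{X,[Y,Z]}$ is an alternating form. We take $\g$ to be nonabelian, as otherwise the equations below are linear. Then
\begin{equation}\label{e:gamma}
\gamma=\max\{\brk{X,[Y,Z]} : |X|=|Y|=|Z|=1\}>0 .
\end{equation}

\subsection{Connections and curvature}
A connection is a $\g$-valued $1$-form $A$ on $\R^4$. Its covariant derivative, curvature and \emph{tension field} are
\[
\D_j=\rd_j+[A_j,\cdot\,],\qquad F_{ij}=\rd_iA_j-\rd_jA_i+[A_i,A_j],\qquad W_j=\D_\ell F_{\ell j},
\]
with repeated indices summed from $1$ to $4$. We write $F[A]$ and $W[A]$ when the connection needs to be named, and $\Delta_A=\D_\ell\D_\ell$. The norm on $2$-forms is $|F|^2=\sum_{i<j}|F_{ij}|^2$, and $F^\pm=\frac12(F\pm\star F)$. A map $O:\R^4\to\G$ acts by $\mathcal G(O)A=OAO^{-1}-\rd O\,O^{-1}$, which turns $F$ and $W$ into $Ad(O)F$ and $Ad(O)W$.

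\subsection{The heat flow, energy and scaling}
The energy of $A$ is $\E[A]=\nrm{F}_{L^2}^2$. Its critical points, given by $W=0$, are the \emph{harmonic Yang--Mills connections}. The \emph{Yang--Mills heat flow} is
\begin{equation}\label{e:flow}
\rd_sA=W,\qquad A(0)=a .
\end{equation}
In the language of \cite{OT}, this is the flow in the local caloric gauge $A_s=0$. It dissipates energy:
\begin{equation}\label{e:energy}
\E[A(t)]+2\int_0^t\nrm{W(s)}_{L^2}^2\,ds=\E[a].
\end{equation}
The scaling $A\mapsto\lambda A(\lambda x,\lambda^2s)$ preserves the equation and the energy, as well as the norms $\nrm{A}_{L^\infty_s\dot H^1_x}$, $\nrm{W}_{L^2_sL^2_x}$ and $\nrm{F}_{L^3_sL^3_x}$.

\section{The main results}\label{s:results}

Let $\dot H^1=\{a\in L^4:\rd a\in L^2\}$. We call $a$ \emph{regular} if $a$ and all its derivatives lie in $\dot H^1$. A \emph{regular solution} of \eqref{e:flow} on an interval $J$ is one which lies in $C(J;\dot H^1)$ together with all its spatial derivatives. In the regular case $A$ is bounded and $F,W\in H^m$ for all $m$, which justifies all integrations by parts below.

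\subsection{The ground state and coercivity}
The \emph{ground state energy} $\Egs$ is the infimum of the energies of the nonflat harmonic Yang--Mills connections on $\R^4$. All we need to know about it is the easy upper bound (Lemma~\ref{l:gs})
\[
\Egs\le\E_*:=16\pi^2/\gamma^2 .
\]
The following inequality is the main new ingredient.

\begin{theorem}[Coercivity]\label{t:coer}
Let $0<\delta\le1$. Every regular connection with $\nrm{F^+}_{L^2}\le(1-\delta)\sqrt{\E_*}$ satisfies
\begin{equation}\label{e:coer}
\nrm{\D F^+}_{L^2}^2\le(C/\delta)^{4/\sqrt\delta}\,\nrm{W}_{L^2}^2 ,
\end{equation}
where $C$ depends only on $\g$ and its inner product. The same holds with $F^-$ in place of $F^+$.
\end{theorem}

\subsection{Global theory for large data}
As in \cite{OT}, solutions with $\dot H^1$ data are limits of regular ones. For two flows on a common time interval, put
\[
d(A,A')=\nrm{A-A'}_{L^\infty\dot H^1}+\nrm{W-W'}_{L^2L^2}+\nrm{F-F'}_{L^\infty L^2\cap L^3L^3}.
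\]

\begin{definition}\label{d:sol}
We say that $A\in C([0,T];\dot H^1)$ is the \emph{solution} with data $a\in\dot H^1$ if, for every sequence of regular $a^n\to a$ in $\dot H^1$, the regular solutions $A^n$ with data $a^n$ exist on $[0,T]$ for large $n$, and $d(A^n,A)\to0$.
\end{definition}

Such an $A$ is unique, and it satisfies \eqref{e:flow} and \eqref{e:energy}. Being the limit of the regular solutions, it is the flow considered in \cite{OT}.

\begin{theorem}[Local theory]\label{t:loc}
Every $a\in\dot H^1$ has a maximal solution $A\in C([0,T_+);\dot H^1)$ with $0<T_+\le\infty$. If $T_+<\infty$, then $A(s)$ has no limit in $\dot H^1$ as $s\to T_+$.
\end{theorem}

The long-time behavior is governed by $\Q(a)=\nrm{F}_{L^3([0,T_+);L^3)}$.

\begin{theorem}[Continuation and convergence]\label{t:str}
If $\Q(a)<\infty$, then $T_+=\infty$, and $A(s)$ converges in $\dot H^1$ to a flat connection as $s\to\infty$.
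\end{theorem}

We can now state the main theorem. It is \cite[Theorems~2.11 and~6.6]{OT}, with an explicit function of the energy in place of an unspecified one.

\begin{theorem}[Threshold Theorem]\label{t:thr}
Let $a\in\dot H^1$ and $\E[a]\le\E<2\Egs$. Then the solution with data $a$ is global and converges in $\dot H^1$ to a flat connection. Moreover,
\begin{equation}\label{e:thr}
\Q(a)^3\le(C/\delta)^{4/\sqrt\delta}\,\E^{3/2},\qquad \delta=1-\sqrt{\E/(2\Egs)} .
\end{equation}
\end{theorem}

At arbitrary energy we recover \cite[Theorem~2.10]{OT}. This result is not needed for Theorem~\ref{t:thr}.

\begin{theorem}[Dichotomy Theorem]\label{t:dich}
Let $a\in\dot H^1$. Either $\Q(a)<\infty$, so that Theorem~\ref{t:str} applies, or a bubble forms in the following sense. There are times $s_n\to T_+$, points $x_n$, scales $r_n$, smooth $s$-independent gauge transformations $O^n$, and a smooth nonflat harmonic Yang--Mills connection $Q$ with $\E[Q]\le\E[a]$, such that the connections
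\[
\mathcal G(O^n)\big(r_nA(x_n+r_nx,\,s_n+r_n^2s)\big)
\]
and their curvatures converge to $Q$ and $F[Q]$ in $L^2_{loc}(\R^4\times[-1,0])$. If $T_+<\infty$, then in addition $r_n\to0$ and $x_n$ converges.
\end{theorem}

\begin{remark}[On the techniques]
In \cite{OT} the bound on $\Q(a)$ is proved by contradiction. A bubble is extracted from a sequence of solutions, and is then excluded by the gap theorem of Gursky, Kelleher and Streets \cite{GKS}. That theorem is transferred from $\mathbb S^4$ by removal of singularities, and extended to general groups in \cite{OT2}. Here the bound is the time integral of \eqref{e:coer}, and the group enters only through $\gamma$.

The $\dot H^1$ theory in \cite{OT} rests on frequency envelope estimates for covariant elliptic and parabolic equations and for the linearized flow. Here it rests on the observation that $\int|W(x,s)|\,ds$, with the absolute value inside, belongs to $L^4_x$. This one function dominates the variation of $A$ pointwise, and also controls that of $\dv A$.
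\end{remark}

\begin{remark}[Earlier work]
Bubbling analysis for the four-dimensional flow goes back to Struwe \cite{St} and Schlatter \cite{Sch}. Waldron \cite{Wa} later excluded finite-time singularities on closed manifolds. Dayaprema and Waldron proved sharp convergence theorems for $SU(r)$-connections of any charge, on $\mathbb S^4$ \cite{DW1} and on ALE spaces including $\R^4$ \cite{DW2}. These concern smooth solutions, and their proofs again combine a blow-up argument with the elliptic gap theorem. Convergence of the connection in \cite{DW2} assumes in addition that $F^+\in L^p$ for some $p<2$.

For small energy, \eqref{e:coer} is a classical consequence of the Weitzenb\"ock formula \cite{BL,St}. For $W=0$, the argument we give is essentially the proof of the gap theorem of \cite{GKS}, in the form due to Vieira \cite{V}; see also \cite[Section~2]{DW2}. From these papers we take the combination of the sharp bracket bound, R{\aa}de's refined Kato inequality \cite{Ra}, powers of $|F^+|$, and the sharp Sobolev constant. What we add is a choice of weight which tolerates $W\ne0$ and gains integrability, all the way up to the sharp threshold.

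The use of $\Q(a)$ as the controlling norm, the transport equation for $\dv A$, and the extraction of bubbles in the radial gauge on intervals of small dissipation are ideas from \cite{OT}.
\end{remark}

\begin{remark}[Scope]
The machinery of \cite{OT} also yields Lipschitz dependence and frequency envelope bounds, which are used there to study the caloric gauge. We do not reprove that part of the paper. Also, the restatement of the dichotomy in \cite[Theorem~6.1]{OT} has $x_n$ converging when $T_+=\infty$ as well. The proof given there does not address this clause, and we do not claim it.
\end{remark}

\section{Notation and preliminaries}

\subsection{Conventions and scalar inequalities}
We abbreviate $\nrm{\cdot}_p=\nrm{\cdot}_{L^p(\R^4)}$, and $L^qL^p$ stands for $L^q_sL^p_x$. Constants may depend on $\G$ and its inner product; other dependence is shown by subscripts.

The sharp Sobolev inequality of Aubin \cite{Au} and Talenti \cite{Ta} states that
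\begin{equation}\label{e:sob}
S\nrm{w}_4^2\le\nrm{\rd w}_2^2\quad\text{for real } w\in\dot H^1(\R^4),\qquad S=8\pi/\sqrt6 .
\end{equation}
By H\"older's inequality it implies
\begin{equation}\label{e:gn}
\nrm{w}_3^3\le S^{-1}\nrm{w}_2\nrm{\rd w}_2^2 .
\end{equation}
Both apply to $\g$-valued tensors through the diamagnetic inequality $|\rd|\Phi||\le|\D\Phi|$. For the heat semigroup we use
\begin{equation}\label{e:heat}
\nrm{e^{s\Delta}w}_q\lesssim s^{\frac2q-\frac2p}\nrm{w}_p\quad(p\le q),\qquad \nrm{e^{s\Delta}w}_{L^3L^3}\lesssim\nrm{w}_2 .
\end{equation}
The second bound follows from \eqref{e:gn} and the energy identity for the heat equation.

\subsection{Curvature identities}
Applying $\D_\ell$ to the Bianchi identity $\D_\ell F_{ij}=\D_iF_{\ell j}-\D_jF_{\ell i}$ gives the Weitzenb\"ock formula
\begin{equation}\label{e:weitz}
\Delta_AF_{ij}=\D_iW_j-\D_jW_i+2[F_{i\ell},F_{j\ell}].
\end{equation}
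We also have $\D_jW_j=\frac12[F_{j\ell},F_{\ell j}]=0$. Hence regular solutions satisfy
\begin{equation}\label{e:evol}
\rd_sF_{ij}=\D_iW_j-\D_jW_i,\qquad \rd_s\dv A=-[A_j,W_j],
\end{equation}
where $\dv A=\rd_jA_j$, and
\begin{equation}\label{e:par}
(\rd_s-\Delta_A)F_{ij}=-2[F_{i\ell},F_{j\ell}],\qquad(\rd_s-\Delta_A)W_j=2[W_\ell,F_{\ell j}].
\end{equation}
Pairing the first equation in \eqref{e:evol} with $F$ yields \eqref{e:energy}.

\subsection{Two facts about the energy}

\begin{lemma}\label{l:gs}
We have $\Egs\le\E_*$.
\end{lemma}

\begin{proof}
Let $(X_1,X_2,X_3)$ attain the maximum in \eqref{e:gamma}. Maximality in each variable separately gives $[X_2,X_3]=\gamma X_1$ and its cyclic permutations. Thus $T_b=X_b/\gamma$ satisfy the $su(2)$ relations $[T_b,T_c]=\epsilon_{bcd}T_d$, and $|T_b|=1/\gamma$. In this subalgebra take the instanton of \cite{BPST},
\begin{equation}\label{e:bpst}
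Q_j=\sum_{b=1}^3\frac{2\eta^b_{jk}x_k}{1+|x|^2}\,T_b,\qquad F[Q]_{jk}=-\sum_{b=1}^3\frac{4\eta^b_{jk}}{(1+|x|^2)^2}\,T_b .
\end{equation}
Here $\eta^b$ is the self-dual $2$-form with $\eta^b_{jk}=\epsilon_{bjk}$ and $\eta^b_{j4}=\delta_{bj}$ for $j,k\le3$. Since $F[Q]$ is self-dual, $Q$ is harmonic by the Bianchi identity. Its energy is $96\gamma^{-2}\int(1+|x|^2)^{-4}dx=16\pi^2\gamma^{-2}$.
\end{proof}

\begin{lemma}\label{l:half}
If $a\in\dot H^1$, then $\nrm{F^+}_2^2=\nrm{F^-}_2^2=\frac12\E[a]$.
\end{lemma}

\begin{proof}
By density we may assume $a\in C_c^\infty$. Then $(|F^+|^2-|F^-|^2)\,dx=\brk{F\wedge F}$ is the differential of the compactly supported Chern--Simons form $\brk{a\wedge da}+\frac13\brk{a\wedge[a\wedge a]}$.
\end{proof}

\section{Coercivity below the ground state}\label{s:coer}

Here we prove Theorem~\ref{t:coer}. A reflection exchanges $F^+$ and $F^-$, so it suffices to treat $F^+$. Set
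\[
\omega=F^+,\qquad\rho=|\omega|,\qquad\kappa=4\gamma/\sqrt6 .
\]
The threshold enters through the relation
\begin{equation}\label{e:match}
\kappa\sqrt{\E_*}=2S .
\end{equation}
The Bianchi identity says that $\D_i(\star F)_{ij}=0$, and therefore
\begin{equation}\label{e:divw}
\D_i\omega_{ij}=\tfrac12W_j .
\end{equation}

\subsection{Pointwise bounds}

\begin{lemma}\label{l:pt}
Almost everywhere,
\begin{align}
\brk{\omega,\Delta_A\omega}&\ge\brk{\omega_{ij},\D_iW_j}-\kappa\rho^3,\label{e:boch}\\
|\D\omega|^2&\ge\tfrac32|\rd\rho|^2-|\rd\rho||W| .\label{e:kato}
\end{align}
\end{lemma}

\begin{proof}
The form $[F_{i\ell},F_{j\ell}]$ is built from the brackets of $so(4)=\Lambda^2$ and of $\g$. Since $\Lambda^+$ and $\Lambda^-$ are commuting ideals of $so(4)$, its self-dual part is $[\omega_{i\ell},\omega_{j\ell}]$. Write
\[
X=\omega_{12}=\omega_{34},\qquad Y=\omega_{13}=\omega_{42},\qquad Z=\omega_{14}=\omega_{23}.
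\]
Then $[\omega_{1\ell},\omega_{2\ell}]=2[Y,Z]$, and similarly for the other components. Pairing \eqref{e:weitz} with $\omega$ gives
\[
\brk{\omega,\Delta_A\omega}=\brk{\omega_{ij},\D_iW_j}+24\brk{X,[Y,Z]} .
\]
As $\rho^2=2(|X|^2+|Y|^2+|Z|^2)$, the last term has absolute value at most $24\gamma(\rho^2/6)^{3/2}=\kappa\rho^3$. This proves \eqref{e:boch}.

Since $\rd\rho=0$ almost everywhere on $\{\rho=0\}$, it suffices to prove \eqref{e:kato} at a point where $\rho>0$. Rotate the coordinates so that $|\rd\rho|=|\rd_1\rho|\le|\D_1\omega|$ there. Let $P_{ij}=\D_i\omega_{ij}$, with no summation. By self-duality, $|\D_i\omega|^2=2\sum_j|P_{ij}|^2$ for each $i$. For $j\neq1$, \eqref{e:divw} shows that the two vectors $P_{ij}$ with $i\notin\{1,j\}$ add up to $\frac12W_j-P_{1j}$. Hence
\[
|\D\omega|^2\ge|\D_1\omega|^2+\sum_{j\ne1}|P_{1j}-\tfrac12W_j|^2 .
\]
The vector $(P_{1j})_{j\ne1}$ has length $|\D_1\omega|/\sqrt2\ge|\rd\rho|/\sqrt2$. So the last sum is at least $(|\rd\rho|/\sqrt2-|W|/2)_+^2\ge\frac12|\rd\rho|^2-|\rd\rho||W|$.
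\end{proof}

\subsection{The weighted estimate}
When $W=0$, the sharp constant is obtained by multiplying \eqref{e:boch} by $\rho^{-1}$. We use instead $(1+\rho)^{p-2}$, with $p$ slightly larger than $1$. This weight is bounded, so the error terms involve only $\nrm W_2$. Taking $p>1$ costs little in the constant, and it controls $\rho$ in a space better than $L^2$.

\begin{proof}[Proof of Theorem~\ref{t:coer}]
Scaling multiplies $\nrm{\D\omega}_2$ and $\nrm W_2$ by the same factor and preserves $\nrm\rho_2$. It therefore suffices to bound $\nrm{\D\omega}_2^2$ under the assumption $\nrm W_2\le1$.

\pfstep{Step 1: Integration by parts}
For $1<p\le2$ let $\psi=\psi(\rho)=(1+\rho)^{p-2}$, so that $\psi\le1$ and $\rho|\psi'|\le(2-p)\psi$. Multiply \eqref{e:boch} by $\psi$ and integrate by parts on both sides. By \eqref{e:divw},
\[
\int\psi|\D\omega|^2+\rho\psi'|\rd\rho|^2\le\int\kappa\psi\rho^3+\tfrac12\psi|W|^2+\psi'\,\rd_i\rho\,\brk{\omega_{ij},W_j}.
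\]
Consequently,
\begin{equation}\label{e:wt}
\int\psi\big(|\D\omega|^2-(2-p)|\rd\rho|^2\big)\le\kappa\int\psi\rho^3+\frac12+(2-p)\nrm{\sqrt\psi\,\rd\rho}_2 .
\end{equation}

\pfstep{Step 2: Gain of integrability}
Define $p\in(1,2]$ by $1-1/p=\sqrt\delta/2$, and set
\[
v=(1+\rho)^{p/2}-1\in H^1,\qquad N=\nrm{\rd v}_2=\tfrac p2\nrm{\sqrt\psi\,\rd\rho}_2 .
\]
Inserting \eqref{e:kato} into \eqref{e:wt} and using H\"older's inequality, we obtain
\begin{equation}\label{e:N}
\frac{4p-2}{p^2}\,N^2\le\kappa\nrm\rho_2\,\nrm{\sqrt\psi\,\rho}_4^2+\frac12+4N .
\end{equation}
The coefficient on the left equals $2-2(1-1/p)^2=2-\delta/2$. On the right, $\kappa\nrm\rho_2\le2(1-\delta)S$ by \eqref{e:match}. Moreover,
\[
\sqrt\psi\,\rho=v+1-(1+\rho)^{p/2-1}\le v+\frac\rho{1+\rho}\le v+\sqrt\rho ,
\]
so \eqref{e:sob} gives $\nrm{\sqrt\psi\,\rho}_4\le S^{-1/2}N+\E_*^{1/4}$. Thus \eqref{e:N} implies
\[
(2-\delta/2)N^2\le(2-2\delta)N^2+C(1+N),
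\]
whence $\nrm v_4\lesssim N\lesssim\delta^{-1}$. Now $\rho^{2p}\lesssim v^4$ where $\rho\ge1$, and $2p-2\ge\sqrt\delta$. It follows that
\begin{equation}\label{e:tail}
\int_{\{\rho>K\}}\rho^2\lesssim\delta^{-4}K^{-\sqrt\delta}\qquad\text{for all }K\ge1 .
\end{equation}

\pfstep{Step 3: Absorption of the cubic term}
Take $K=(C_1/\delta)^{4/\sqrt\delta}$. If the constant $C_1$ is large, then \eqref{e:tail} gives $\kappa\nrm{\rho1_{\{\rho>K\}}}_2\le S/2$. Hence
\[
\kappa\int\rho^3\le\kappa K\E_*+\frac S2\nrm\rho_4^2\le\kappa K\E_*+\frac12\nrm{\D\omega}_2^2 .
\]
On the other hand, \eqref{e:wt} with $p=2$ reads $\nrm{\D\omega}_2^2\le\kappa\int\rho^3+\frac12$. We conclude that $\nrm{\D\omega}_2^2\le2\kappa K\E_*+1$, as required.
\end{proof}

\section{The Yang--Mills heat flow in \texorpdfstring{$\dot H^1$}{H1}}\label{s:flow}

This section proves Theorems~\ref{t:loc} and~\ref{t:str}. There is no restriction on the energy.

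\subsection{Covariant bounds for regular solutions}
Let $\Phi$ denote either $F$ or $W$. By \eqref{e:par},
\begin{equation}\label{e:Phi}
|(\rd_s-\Delta_A)\Phi|\lesssim|F||\Phi| .
\end{equation}
Thus $(\rd_s-\Delta)(|\Phi|^2+\epsilon^2)^{1/2}\le C|F||\Phi|$. Applying the maximum principle and letting $\epsilon\to0$, we get
\begin{equation}\label{e:duh}
|\Phi(t)|\le e^{(t-s)\Delta}|\Phi(s)|+C\int_s^te^{(t-r)\Delta}\big(|F||\Phi|\big)(r)\,dr,\qquad s<t .
\end{equation}
For $\Phi=F$, the dual of the second bound in \eqref{e:heat} turns this into
\begin{equation}\label{e:decay}
\nrm{F(t)}_2\le\big\Vert e^{(t-s)\Delta}|F(s)|\big\Vert_2+C\nrm F_{L^3([s,t];L^3)}^2 .
\end{equation}

\begin{proposition}\label{p:cov}
Let $A$ be a regular solution on $[0,T]$ with $\nrm F_{L^3L^3}\le\Q$. Then, for $0<s\le t\le T$,
\begin{align}
t\nrm{F(t)}_\infty&\lesssim_\Q\nrm{F(0)}_2,\label{e:Finf}\\
\nrm{s^{1/2}W}_{L^\infty L^2}+\nrm{sW}_{L^2L^\infty}&\lesssim_\Q\nrm W_{L^2L^2},\label{e:Winf}\\
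\nrm{F(t)-F(s)}_2&\lesssim_\Q\Big(\frac{t-s}s\Big)^{1/2}\nrm W_{L^2L^2}.\label{e:Fdiff}
\end{align}
\end{proposition}

\begin{proof}
We first propagate $L^2$ and $L^3$ bounds, and then deduce $L^\infty$ bounds.

\pfstep{Step 1: Energy estimates}
Let $q\in\{2,3\}$ and $w=|\Phi|^{q/2}$. Pairing the equation for $\Phi$ with $|\Phi|^{q-2}\Phi$, and using \eqref{e:Phi} and \eqref{e:gn}, we find
\[
\frac1q\frac d{ds}\nrm\Phi_q^q+\int|\Phi|^{q-2}|\D\Phi|^2\le C\nrm F_3\nrm w_3^2\le C\nrm F_3\nrm w_2^{2/3}\nrm{\rd w}_2^{4/3}.
\]
Since $|\rd w|^2\lesssim|\Phi|^{q-2}|\D\Phi|^2$, Young's inequality bounds the right side by half of the integral on the left plus $C\nrm F_3^3\nrm\Phi_q^q$. By Gronwall's lemma,
\begin{equation}\label{e:gron}
\nrm{\Phi(t)}_q^q+\int_s^t\!\!\int|\Phi|^{q-2}|\D\Phi|^2\lesssim_\Q\nrm{\Phi(s)}_q^q,\qquad 0\le s\le t .
\end{equation}
Integrating over $s\in[0,t]$ gives
\begin{equation}\label{e:avg}
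t\nrm{F(t)}_3^3\lesssim_\Q1,\qquad t\nrm{W(t)}_2^2\lesssim_\Q\nrm W_{L^2L^2}^2 .
\end{equation}
As $|\rd_sF|\lesssim|\D W|$, \eqref{e:gron} also gives $\nrm{F(t)-F(s)}_2^2\lesssim_\Q(t-s)\nrm{W(s)}_2^2$. Together with \eqref{e:avg}, this proves \eqref{e:Fdiff}.

\pfstep{Step 2: Uniform bounds}
Fix $t$ and $0<\epsilon\le\frac12$. Put $s_0=(1-\epsilon)t$ and
\[
\mu=\sup_{s_0<s\le t}(s-s_0)\nrm{\Phi(s)}_\infty<\infty .
\]
Apply \eqref{e:duh} between $s'=(s_0+s)/2$ and $s$. On this interval $\nrm\Phi_\infty\le2\mu/(s-s_0)$, and $\nrm F_3\lesssim_\Q t^{-1/3}$ by \eqref{e:avg}. Hence \eqref{e:heat} and \eqref{e:gron} yield
\[
(s-s_0)\nrm{\Phi(s)}_\infty\lesssim_\Q\nrm{\Phi(s')}_2+\mu\,t^{-1/3}\int_{s'}^s(s-r)^{-2/3}dr\lesssim_\Q\nrm{\Phi(t/2)}_2+\epsilon^{1/3}\mu .
\]
For small $\epsilon=\epsilon(\Q)$ the last term is absorbed, and we obtain $t\nrm{\Phi(t)}_\infty\lesssim_\Q\nrm{\Phi(t/2)}_2$. For $\Phi=F$ this gives \eqref{e:Finf}. For $\Phi=W$, taking the $L^2$ norm in $t$ and recalling \eqref{e:avg} gives \eqref{e:Winf}.
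\end{proof}

\subsection{From the tension field to the connection}
For a function $g$ on $\R^4\times[0,T)$, where $T\le\infty$, define $\I g(x)=\int_0^T|g(x,s)|\,ds$.

\begin{lemma}\label{l:carl}
We have $\nrm{\I g}_4^2\le\pi\nrm g_{L^2L^2}\nrm{sg}_{L^2L^\infty}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(\I g)^2\le\frac\pi{2\lambda}\int(\lambda^2+s^2)|g|^2ds$ for every $\lambda>0$. Optimizing in $\lambda$ at each $x$ gives Carlson's inequality \cite{Ca},
\[
(\I g)^4\le\pi^2\int|g|^2\,ds\int s^2|g|^2\,ds .
\]
Bound the last integral by $\nrm{sg}_{L^2L^\infty}^2$ and integrate in $x$.
\end{proof}

By \eqref{e:Winf}, the lemma applies to $g=W$. We will combine it with the integrated forms of \eqref{e:flow} and \eqref{e:evol},
\begin{equation}\label{e:int}
A(t)=a+\int_0^tW\,ds,\qquad\dv A(t)=\dv a-\int_0^t[A_j,W_j]\,ds .
\end{equation}
The remaining derivatives of $A$ are controlled by the curvature. Indeed, the identity $\nrm{\rd B}_2^2=\nrm{dB}_2^2+\nrm{\dv B}_2^2$ for $B=b-b'$ shows that all $b,b'\in\dot H^1$ satisfy
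\begin{equation}\label{e:dc}
\nrm{b-b'}_{\dot H^1}\lesssim\nrm{F[b]-F[b']}_2+\nrm{\dv(b-b')}_2+\nrm{b-b'}_4\big(\nrm b_4+\nrm{b'}_4\big).
\end{equation}

\subsection{Proof of the local theory}
We use the de Turck trick in its classical form \cite{Do,St}. The gauge transformation only has to converge in $L^2$, because Lemma~\ref{l:carl} and \eqref{e:dc} recover the derivative.

\begin{proof}[Proof of Theorem~\ref{t:loc}]
There are four steps.

\pfstep{Step 1: Uniqueness of regular solutions}
This is a standard energy argument; compare \cite{CG}. If $A,A'$ are regular solutions with the same data, then $B=A'-A\in C^1_sL^2$. With $\beta_{ij}=[B_i,B_j]$ we have
\[
\D_iB_j-\D_jB_i=(F'-F-\beta)_{ij},\qquad\D'_iB_j-\D'_jB_i=(F'-F+\beta)_{ij}.
\]
Integrating by parts,
\[
\frac12\frac d{ds}\nrm B_2^2=-\nrm{F'-F}_2^2-\int\brk{F+F',\beta}\le C\nrm{F+F'}_\infty\nrm B_2^2 ,
\]
and so $B=0$.

\pfstep{Step 2: Existence of regular solutions}
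Consider the equation
\begin{equation}\label{e:dt}
\rd_s\tA_j=W[\tA]_j+\rd_j\dv\tA+[\tA_j,\dv\tA],\qquad\tA(0)=b .
\end{equation}
It has the form $(\rd_s-\Delta)\tA=N_2(\tA,\rd\tA)+N_3(\tA,\tA,\tA)$, where $N_2$ and $N_3$ are multilinear with constant coefficients. On an interval $[0,\tau]$ let
\[
\mathcal X=C\dot H^1\cap L^2\dot H^2,\qquad\nrm u_{\mathcal Y}=\nrm u_{L^6L^6}+\nrm{\rd u}_{L^3L^3}.
\]
By \eqref{e:gn}, the embedding $\dot H^{4/3}\subset L^6$, and the energy estimate for the heat equation,
\[
\nrm u_{\mathcal Y}\lesssim\nrm u_{\mathcal X}\lesssim\nrm{u(0)}_{\dot H^1}+\nrm{(\rd_s-\Delta)u}_{L^2L^2},
\]
uniformly in $\tau$. By H\"older's inequality, both nonlinear terms are bounded multilinear maps from $\mathcal Y$ to $L^2L^2$. So for a small constant $\epsilon$, the contraction principle in $\mathcal Y$ solves \eqref{e:dt} for all $b$ in the open set
\[
U_\tau=\{b\in\dot H^1:\nrm{e^{s\Delta}b}_{\mathcal Y}<\epsilon\},
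\]
and $b\mapsto\tA$ is a smooth map from $U_\tau$ to $\mathcal X$. Every element of $\dot H^1$ lies in $U_\tau$ for small $\tau$.

Suppose that $b\in U_\tau$ is regular. Then $y\mapsto b(\cdot+y)$ is a smooth map into $U_\tau$, so $y\mapsto\tA(\cdot+y)$ is smooth into $\mathcal X$. Thus all spatial derivatives of $\tA$ lie in $\mathcal X$. Solve the ordinary differential equation
\[
\rd_sO=O\dv\tA,\qquad O(0)=Id .
\]
Then $O$ is $\G$-valued and $O-Id\in C^1H^m$ for all $m$. Hence $A=\mathcal G(O)\tA$ is regular, and $\rd_sA=Ad(O)W[\tA]=W[A]$.

\pfstep{Step 3: Convergence}
Let $b^n$ be regular with $b^n\to b\in U_\tau$, and let $\tA^n,O^n,A^n$ be as in Step~2. Since $\tA^n$ converges in $\mathcal X$, the curvatures $F[\tA^n]$ converge in $CL^2\cap L^3L^3$, and $W[\tA^n]$ converges in $L^2L^2$. Differentiating $O^n(O^m)^{-1}$ in $s$ shows that
\[
\sup_s|O^n-O^m|\lesssim\I(\dv\tA^n-\dv\tA^m)\to0\quad\text{in }L^2\qquad\text{as }n,m\to\infty .
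\]
The $O^n$ are uniformly bounded. Therefore $(Ad(O^n)-Ad(O^m))g\to0$ for each fixed $g$ in $CL^2$, $L^2L^2$ or $L^3L^3$, in the respective norm; this is clear for bounded $g$, and follows in general by density. We conclude that $F^n=F[A^n]$ converges in $CL^2\cap L^3L^3$, and that $W^n=W[A^n]$ converges in $L^2L^2$.

By \eqref{e:Winf}, $sW^n$ is bounded in $L^2L^\infty$. Lemma~\ref{l:carl} now shows that
\[
h_n=|b^n|+\I W^n\ \text{ is bounded in }L^4,\qquad e_{nm}=|b^n-b^m|+\I(W^n-W^m)\to0\ \text{ in }L^4 .
\]
By \eqref{e:int}, we have pointwise and at all times
\[
|A^n|\le h_n,\qquad|A^n-A^m|\le e_{nm},\qquad|\dv(A^n-A^m)|\le|\dv(b^n-b^m)|+Ce_{nm}(h_n+h_m).
\]
Hence $A^n$ is Cauchy in $C\dot H^1$ by \eqref{e:dc}. Interlacing two sequences shows that the limit does not depend on the choice of $b^n$. So every $b\in U_\tau$ has a solution on $[0,\tau]$ in the sense of Definition~\ref{d:sol}.

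\pfstep{Step 4: The maximal solution}
It is immediate from Definition~\ref{d:sol} that solutions can be restricted to shorter initial intervals and concatenated. This defines $T_+$. Suppose that $T_+<\infty$ and that $A(s)\to b$ in $\dot H^1$ as $s\to T_+$. Choose $\tau$ with $b\in U_\tau$. Then $A(s)\in U_\tau$ for some $s>T_+-\tau$, and the solution extends past $T_+$, a contradiction.
\end{proof}

\subsection{Proof of continuation and convergence}

\begin{proof}[Proof of Theorem~\ref{t:str}]
On each interval $[0,T]$ with $T<T_+$, approximate $A$ by regular solutions. Eventually these satisfy $\nrm{F^n}_{L^3L^3}\le\Q(a)+1$. Thus \eqref{e:decay}, \eqref{e:Winf}, \eqref{e:Fdiff} and \eqref{e:int} pass to the limit, with constants independent of $T$; for \eqref{e:Winf} we use Fatou's lemma. Also $W\in L^2([0,T_+);L^2)$ by \eqref{e:energy}.

By Lemma~\ref{l:carl}, the function $h_s=\int_s^{T_+}|W|\,dr$ lies in $L^4$ for $s=0$. By dominated convergence, $h_s\to0$ in $L^4$ as $s\to T_+$. For $s<t<T_+$, \eqref{e:int} gives
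\[
|A(t)-A(s)|\le h_s,\qquad|\dv A(t)-\dv A(s)|\lesssim(|a|+h_0)\,h_s .
\]
So $A(s)$ converges in $L^4$ and $\dv A(s)$ converges in $L^2$ as $s\to T_+$.

The curvature converges in $L^2$ as well. If $T_+<\infty$, this follows from \eqref{e:Fdiff}. If $T_+=\infty$, let first $t\to\infty$ and then $s\to\infty$ in \eqref{e:decay} to obtain $\nrm{F(t)}_2\to0$.

In either case, \eqref{e:dc} shows that $A(s)$ converges in $\dot H^1$. Theorem~\ref{t:loc} then forces $T_+=\infty$, and the limit is flat.
\end{proof}

\section{The Threshold and the Dichotomy Theorems}

\subsection{The Threshold Theorem}

\begin{proof}[Proof of Theorem~\ref{t:thr}]
First let $A$ be a regular solution on $[0,T]$ with initial energy at most $\E$. By \eqref{e:energy} and Lemmas~\ref{l:half} and~\ref{l:gs}, at every time
\[
\nrm{F^\pm}_2\le\sqrt{\E/2}=(1-\delta)\sqrt{\Egs}\le(1-\delta)\sqrt{\E_*}.
\]
So Theorem~\ref{t:coer} applies to both $F^+$ and $F^-$. By \eqref{e:gn} and \eqref{e:energy},
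\[
\int_0^T\nrm F_3^3\,ds\lesssim\E^{1/2}\int_0^T\nrm{\D F}_2^2\,ds\lesssim(C/\delta)^{4/\sqrt\delta}\,\E^{1/2}\int_0^T\nrm W_2^2\,ds\le(C/\delta)^{4/\sqrt\delta}\,\E^{3/2}.
\]

For general $a$, fix $T<T_+$ and $\E'\in(\E,2\Egs)$. Apply this estimate to regular approximations, whose energy is eventually at most $\E'$, and pass to the limit. Letting $\E'\to\E$ and $T\to T_+$ gives \eqref{e:thr}, with a larger $C$. Global existence and convergence now follow from Theorem~\ref{t:str}.
\end{proof}

\subsection{The Dichotomy Theorem}
The following lemma, of a kind familiar from semilinear heat equations, locates the scale of the bubble.

\begin{lemma}\label{l:conc}
There are constants $c_0,C_0>0$ with the following property. If a regular solution on $[0,T]$ satisfies $s\nrm{F(s)}_3^3\le c_0$ for all $s$, then $\nrm F_{L^3L^3}\le C_0\nrm{F(0)}_2$.
\end{lemma}

\begin{proof}
Let $m(s)=\nrm{F(s)}_3$. We use \eqref{e:duh}, the $L^{3/2}\to L^3$ bound in \eqref{e:heat}, and $m(r)^2\le(c_0/r)^{1/3}m(r)$. After substituting $r=\theta s$, this gives
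\[
m(s)\le\big\Vert e^{s\Delta}|F(0)|\big\Vert_3+Cc_0^{1/3}\int_0^1(1-\theta)^{-2/3}\theta^{-1/3}m(\theta s)\,d\theta .
\]
In $L^3(0,T)$ we have $\nrm{m(\theta\,\cdot)}_{L^3}\le\theta^{-1/3}\nrm m_{L^3}$. Minkowski's inequality and \eqref{e:heat} thus give $\nrm m_{L^3}\lesssim\nrm{F(0)}_2+c_0^{1/3}\nrm m_{L^3}$. For small $c_0$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
Assume $\Q(a)=\infty$ and put $\E=\E[a]+1$. Constants below may depend on $\E$, but not on $n$.

\pfstep{Step 1: Choice of scales and centers}
Choose $t_n\nearrow T_+$ with $\nrm F_{L^3([t_n,t_{n+1}];L^3)}=C_0\sqrt\E+2$. Choose regular solutions $A^n$ on $[0,t_{n+1}]$ with energy at most $\E$ and $d(A^n,A)\le1/n$. By Lemma~\ref{l:conc} there is $s_n\in(t_n,t_{n+1}]$ such that
\[
(s_n-t_n)\nrm{F^n(s_n)}_3^3>c_0 .
\]
Let $r_n^2=(s_n-t_n)/3$. Since $\nrm{F^n}_3^3\le\E\nrm{F^n}_\infty$, there is a point $x_n$ with $r_n^2|F^n(x_n,s_n)|\ge c_0/(3\E)$. Define
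\[
B^n(x,s)=r_nA^n(x_n+r_nx,\,s_n+r_n^2s),\qquad-3\le s\le0 .
\]
Because $t_n\to T_+$, \eqref{e:energy} implies $\nrm{W[B^n]}_{L^2L^2}\to0$. Apply Proposition~\ref{p:cov} with initial time $-3$. It shows that $|F[B^n]|\lesssim1$ for $s\in[-2,0]$, and, together with $\rd_sB^n=W[B^n]$, that
\begin{equation}\label{e:stat}
\nrm{W[B^n(0)]}_2+\sup_{-1\le s\le0}\Big(\nrm{B^n(s)-B^n(0)}_2+\nrm{F[B^n(s)]-F[B^n(0)]}_2\Big)\to0 .
\end{equation}

\pfstep{Step 2: Compactness}
All covariant derivatives of $F[B^n]$ are bounded at $s=0$, uniformly in $n$, by the usual Bernstein argument (see \cite{We}). We recall it, writing $F$ for $F[B^n]$. Differentiating \eqref{e:par} gives
\[
|(\rd_s-\Delta_{B^n})\D^kF|\lesssim_k\sum_{i=0}^k|\D^iF||\D^{k-i}F| .
\]
Suppose that $\D^iF$ is bounded on $[\sigma,0]$ for all $i<k$. Then for large $\Lambda$ the bounded function $f=(s-\sigma)|\D^kF|^2+\Lambda|\D^{k-1}F|^2$ satisfies $(\rd_s-\Delta)f\le C_k$. The maximum principle bounds $\D^kF$ on $[\sigma/2,0]$, which closes the induction.

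Let $O^n$ be the smooth gauge transformation, obtained by parallel transport along rays, for which $b^n=\mathcal G(O^n)B^n(0)$ satisfies $x_jb^n_j=0$. Then
\[
b^n_k(x)=\int_0^1\theta x_jF[b^n]_{jk}(\theta x)\,d\theta .
\]
Thus $k$ derivatives of $b^n$ are locally controlled by $k$ derivatives of $F[b^n]$. These in turn are controlled by the covariant derivatives of $F[b^n]$ and by $k-1$ derivatives of $b^n$. By induction, $b^n$ is bounded in $C^\infty_{loc}$, and a subsequence converges there to a connection $Q$.

This limit is harmonic by \eqref{e:stat}, and nonflat because $|F[Q](0)|\ge c_0/(3\E)$. By Fatou's lemma, $\E[Q]\le\E[a]$. By \eqref{e:stat} again, $\mathcal G(O^n)B^n(s)$ and its curvature converge to $Q$ and $F[Q]$ in $L^2_{loc}$, uniformly for $s\in[-1,0]$. Replacing $A^n$ by $A$ changes these connections by $O(1/n)$ in $L^\infty L^4$, and their curvatures by $O(1/n)$ in $L^\infty L^2$. This proves the asserted convergence.

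\pfstep{Step 3: The case $T_+<\infty$}
Here $r_n^2\le T_+-t_n\to0$. For a regular solution and a cutoff $\chi=\chi(x)$, \eqref{e:evol} gives
\[
\frac d{ds}\int\chi^2|F|^2=-2\int\chi^2|W|^2-4\int\chi\,\rd_i\chi\,\brk{F_{ij},W_j}\le C\int|\rd\chi|^2|F|^2 .
\]
By approximation, the solution $A$ satisfies, for all $s<T_+$ and $R>0$,
\[
\int_{|x|>2R}|F(s)|^2\le\int_{|x|>R}|F(0)|^2+CR^{-2}T_+\E .
\]
The right side tends to $0$ as $R\to\infty$. By Step~2, the energy of $A(s_n)$ in the ball of radius $r_n$ about $x_n$ is bounded below. Hence $x_n$ is bounded, and we pass to a convergent subsequence.
\end{proof}

\end{document}
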